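\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The entropy of beta ensembles]{A short proof of equipartition and of the
central limit theorem for the density of beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov, Mkrtchyan, Shcherbina and Soshnikov proved a strong law of large numbers
and a central limit theorem for the logarithm of the density of a beta ensemble
with a generic real analytic potential. Their proof quotes the expansion of the
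multi-cut partition function up to $o(1)$. We give a direct proof, valid for
every $\beta>0$ and any number of cuts. Its main steps are a row expansion of the
Vandermonde determinant, Harnack's inequality, and Taylor's formula in the
entries of a tridiagonal matrix.
\end{abstract}

\maketitle

\section{Introduction}

The beta ensemble with potential $V$ is the probability measure on $\R^N$ with
density
\begin{equation}\label{ensemble}
P_N^\beta(\bar\lambda)=\frac{e^{-\beta H_N(\bar\lambda)/2}}{Z_N(\beta)},\qquad
H_N(\bar\lambda)=N\sum_{i=1}^N V(\lambda_i)-\sum_{i\ne j}\log|\lambda_i-\lambda_j|.
\end{equation}
We take $V$ real analytic on $\R$ and assume that, for some $\varepsilon>0$,
\begin{equation}\label{growth}
V(\lambda)\ge 2(1+\varepsilon)\log(1+|\lambda|)\qquad\text{for large }|\lambda|.
\end{equation}
This note concerns the random variable $\log P_N^\beta(\bar\lambda)$, where
$\bar\lambda$ is itself drawn from \eqref{ensemble}.

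The basic example is the \emph{Hermite ensemble}, $V(x)=x^2/2$. We use two exact
results about it. The first is Mehta's integral \cite[(17.6.7)]{Mehta},
\begin{equation}\label{mehta}
Z_n^{Her}(\beta)=(2\pi)^{n/2}\Big(\frac{n\beta}2\Big)^{-\frac n2((n-1)\beta/2+1)}
\prod_{j=1}^n\frac{\Gamma(1+j\beta/2)}{\Gamma(1+\beta/2)}.
\end{equation}
The second is the matrix model of Dumitriu and Edelman \cite{DE}. The $n$
particles are distributed as the eigenvalues of a symmetric tridiagonal matrix
whose entries on and above the diagonal are independent, with laws
\begin{equation}\label{tridiagonal}
N\Big(0,\frac2{\beta n}\Big)\ \text{ on the diagonal},\qquad
\frac{\chi_{\beta k}}{\sqrt{\beta n}},\ \ k=n-1,\dots,1,\ \text{ next to it}.
\end{equation}

We also need the classical description of the equilibrium measure $\mu$; see
\cite{ST,DKM,APS}. It is the probability measure that maximizes
$\iint\log|x-y|\,d\mu(x)d\mu(y)-\int V\,d\mu$, and we call the maximum $\cE[V]$.
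Its support $\sigma$ consists of finitely many disjoint intervals
$\sigma_\alpha=[a_\alpha,b_\alpha]$, $1\le\alpha\le q$. On $\sigma$ its density is
\begin{equation}\label{density}
\rho(x)=|Q(x)|\prod_{\alpha=1}^q\sqrt{|(x-a_\alpha)(x-b_\alpha)|},
\end{equation}
with $Q$ analytic near $\sigma$. Put $U(z)=\int\log|z-y|\,d\mu(y)$. For some
constant $l$,
\begin{equation}\label{EL}
u:=\tfrac12(V+l)-U\quad\text{is nonnegative on $\R$ and vanishes on $\sigma$.}
\end{equation}
The potential is called \emph{generic} if $Q$ has no zeros on $\sigma$ and $u>0$
off $\sigma$. The first condition says that $\rho$ is positive inside $\sigma$
and vanishes like a square root at the edges. The Hermite potential is generic.
Its equilibrium measure $\mu_{sc}$ has density
$\rho_{sc}(x)=\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$, and its maximum is
$\cE_0=-3/4$.

For generic $V$, Bufetov, Mkrtchyan, Shcherbina and Soshnikov \cite{BMSS} showed
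that $-N^{-1}\log P_N^\beta$ has an almost sure limit, as in the
Shannon--McMillan--Breiman theorem, and that its fluctuations are Gaussian. The
Hermite case is due to Popescu \cite{Pop}. Both results follow from sufficiently
precise information on $Z_N(\beta)$. In \cite{BMSS} this information is quoted
from the expansion of $\log Z_N(\beta)$ up to $o(1)$, obtained in the multi-cut
case by Shcherbina \cite{Sh13}; see also Borot and Guionnet \cite{BG1,BG2}. These
expansions rest on the loop equation method of Johansson \cite{Jo}, and their
last term involves a Fredholm determinant and a theta function. Dal Borgo,
Hovhannisyan and Rouault \cite{DHR} derived the law of large numbers and a large
deviation principle from the expansion up to $o(N)$ of Lebl\'e and Serfaty
\cite{LS}. That precision is not enough for the central limit theorem.

We prove both theorems of \cite{BMSS} from the facts
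\eqref{mehta}--\eqref{EL}. No loop equations, large deviation estimates or limit
theorems for linear statistics are used, and all values of $q$ are treated at
once. The point is that the remainder in the expansion of $\log Z_N(\beta)$ need
not be computed. It is enough to know that it is small and varies slowly with
$\beta$. A change of variables writes the ensemble as $q$ independent Hermite
ensembles, reweighted by a function of smooth linear statistics. We then make two
observations.
\begin{itemize}
\item A one-line inequality for the Vandermonde determinant bounds the
characteristic polynomial from above. Harnack's inequality turns this into an
$O(\log N)$ bound for all analytic linear statistics, including the number of
particles in each cut. So the weight is of moderate size.
\item A change of $\beta$ alters the spread of each entry in \eqref{tridiagonal},
but hardly moves its mean. The weight is almost linear in each entry, so its
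expectation hardly depends on $\beta$.
\end{itemize}

Several ingredients have earlier sources. The change of variables is Shcherbina's
\cite{Sh14} (see also \cite{BFG,Bek}), and the comparison with independent
one-cut models appears in \cite{Sh13,BG2}. The Vandermonde inequality is an
integrated form of Fekete's comparison of the transfinite diameter with the
Chebyshev constant \cite{Fek}. Lemma \ref{lem:sup}, and its use to confine the
particles, follow Ameur's argument in the plane \cite{Am}. Cohen and Hern\'andez
\cite{CH} control linear statistics of Coulomb gases through the potential of the
configuration, and Alekseev \cite{Al} bounds a characteristic polynomial by its
mean square norm when $\beta=2$. Lemma \ref{lem:beta} is an infinitesimal form of
Lindeberg's replacement argument \cite{Lin}. The passage from partition functions
to limit theorems in Section \ref{sec:end} is that of \cite{BMSS}.

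\section{Main results}

\subsection{Asymptotic equipartition property}
Let $\bar\lambda_N$ have density $P_N^\beta$, and set
$X_N=-N^{-1}\log P_N^\beta(\bar\lambda_N)$. In \cite{BMSS} the configurations
$\bar\lambda_N$ are independent, but any joint law will do. Write
$\psi=\Gamma'/\Gamma$.

\begin{theorem}[\cite{BMSS}]\label{thm:AEP}
Let $V$ be a generic real analytic potential satisfying \eqref{growth}, with any
number $q\ge1$ of cuts. For every $\beta>0$, the sequence $X_N$ converges almost
surely to
\begin{equation}\label{entropy}
E_\beta(V)=-\int\rho\log\rho\,dx-\log\Gamma\Big(1+\frac\beta2\Big)
+\frac\beta2\psi\Big(1+\frac\beta2\Big)-\frac\beta2 .
\end{equation}
\end{theorem}

\begin{remark}
The value of $E_\beta(V)$ printed in \cite{BMSS} for general $V$ differs from
\eqref{entropy} by $1/2$. The correction was pointed out in \cite{DHR}.
\end{remark}

\subsection{Central Limit Theorem}

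\begin{theorem}[\cite{BMSS}]\label{thm:CLT}
For $V$ and $\beta$ as in Theorem \ref{thm:AEP}, the law of
\[
Y_N=N^{-1/2}\big(\log P_N^\beta(\bar\lambda_N)+NE_\beta(V)\big)
\]
converges to the centered Gaussian law with variance
\[
v_\beta=\frac\beta2-\frac{\beta^2}4\psi'\Big(1+\frac\beta2\Big).
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:CLT}}

Fix a compact interval $I\subset(0,\infty)$. Throughout, $\beta\in I$ and $N$ is
large. The positive constants $C,c$ may depend on $V$, on $I$, and on auxiliary
sets and functions that we fix, but not on $N$ or $\beta$. Put
\begin{gather*}
f_0(\beta)=\log2\pi-\log\Gamma\Big(1+\frac\beta2\Big)+\frac\beta2\log\frac\beta2
-\frac12-\frac\beta4,\qquad
f(\beta)=f_0(\beta)+\Big(\frac\beta2-1\Big)S,\\
S=\int\rho\log\rho\,dx-\int\rho_{sc}\log\rho_{sc}\,dx
=\int\rho\log\rho\,dx+\log2\pi-\frac12,
\end{gather*}
and define the remainder $R_N$ by
\begin{equation}\label{defR}
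\log Z_N(\beta)=\frac\beta2N^2\cE[V]+\frac\beta2N\log N+Nf(\beta)+R_N(\beta).
\end{equation}
Both theorems will follow from the next estimate.

\begin{proposition}\label{prop:R}
For $\beta,\beta'\in I$,
\[
|R_N(\beta)|\le C\log^2N,\qquad
|R_N(\beta)-R_N(\beta')|\le C|\beta-\beta'|\log^6N+\frac CN .
\]
\end{proposition}

\subsection{The Hermite ensemble}
Let $r_n(\beta)$ denote the remainder in \eqref{defR} for the Hermite ensemble
with $n$ particles. Insert in \eqref{mehta} the formulas
\begin{gather*}
\log\Gamma(1+z)=\big(z+\tfrac12\big)\log z-z+\tfrac12\log2\pi+O(1/|z|),\\
\sum_{j\le n}j\log j=\frac{n(n+1)}2\log n-\frac{n^2}4+O(\log n).
\end{gather*}
This gives $r_n(\beta)=O(\log n)$, uniformly for $\beta$ in a complex
neighborhood of $I$. By Cauchy's estimate,
\begin{equation}\label{hermite}
|r_n(\beta)|+|r_n'(\beta)|\le C\log n,\qquad n\ge2.
\end{equation}

For $\bar n=(n_1,\dots,n_q)$, let $T$ be the block diagonal matrix whose blocks
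are independent, have sizes $n_\alpha$, and are distributed as in
\eqref{tridiagonal}. We write $\PP_{\bar n}$ and $\E_{\bar n}$ for its law and
expectation; they depend on $\beta$. By an entry of $T$ we mean one of its
independent entries.

\begin{lemma}\label{lem:beta}
Let $W$ be a bounded $C^2$ function of the entries of $T$. Suppose that
$|\partial_yW|\le B$ and $|\partial_y^2W|\le B^2$ for every entry $y$, where
$1\le B\le\min_\alpha\sqrt{n_\alpha}$. Then
\[
\big|\partial_\beta\log\E_{\bar n}e^W\big|\le CB^2 .
\]
\end{lemma}

\begin{proof}
Let $s_y$ be the $\beta$-derivative of the logarithm of the density of the entry
$y$. Then $\E s_y=0$ and
$\partial_\beta\E_{\bar n}e^W=\sum_y\E_{\bar n}[s_ye^W]$.
Fix an entry $y$ in a block of size $n$. Put $y_0=0$ if it is diagonal, and
$y_0=\sqrt{k/n}$ if it has the law of $\chi_{\beta k}/\sqrt{\beta n}$. Let
$d=y-y_0$. We claim that
\begin{equation}\label{entry}
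\E s_y^2\le\beta^{-2},\qquad \PP\{|d|>t\}\le2e^{-\beta nt^2/4},\qquad
|\E s_yd|\le C\epsilon_y,
\end{equation}
where $\epsilon_y=0$ in the first case and $\epsilon_y=(kn)^{-1/2}$ in the second.

For a diagonal entry $s_y=\frac1{2\beta}-\frac{ny^2}4$, and \eqref{entry} is
immediate. Otherwise $(y/y_0)^2$ is a Gamma variable with mean $1$ and shape
$\kappa=\beta k/2$. Hence
$\E s_y^2=(k/2)^2(\psi'(\kappa)-1/\kappa)\le\beta^{-2}$. Chernoff's bound for
$y/y_0$ has exponent $\kappa(t^2-1-2\log t)\ge\kappa(t-1)^2$ at the point $t$,
which gives the tail estimate. Finally, $\E y^2=y_0^2$ does not depend on
$\beta$. Therefore
\[
0=\E[s_y(y^2-y_0^2)]=2y_0\,\E s_yd+\E s_yd^2 .
\]
The last term is $O(1/n)$ by the first two bounds, and the claim follows.

Now freeze the other entries and regard $F=e^W$ as a function of $y$. By Taylor's
formula,
\[
|F(y)-F(y_0)-F'(y_0)d|\le B^2d^2e^{B|d|}F(y_0),\qquad |F'(y_0)|\le BF(y_0).
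\]
Multiply by $s_y$ and integrate in $y$. Since $B\le\sqrt n$, the bounds
\eqref{entry} and the Cauchy--Schwarz inequality give
\[
|\E[s_yF]|\le C(B\epsilon_y+B^2/n)F(y_0).
\]
By Jensen's inequality, $\E F\ge F(y_0)e^{-B\E|d|}\ge cF(y_0)$. Integrating over
the other entries, we get
$|\E_{\bar n}[s_ye^W]|\le C(B\epsilon_y+B^2/n)\E_{\bar n}e^W$.
It remains to sum over $y$. A block has fewer than $2n$ entries, and their
$\epsilon_y$ add up to at most $2$.
\end{proof}

\subsection{Linear statistics for a general potential}
The ensemble \eqref{ensemble} has density proportional to
$|\Delta(\bar\lambda)|^\beta\prod_iw(\lambda_i)$, where $\Delta$ is the
Vandermonde determinant and
\[
w=e^{-\beta N(V+l)/2}=e^{-\beta N(U+u)} .
\]
Because $\rho$ is bounded and $\log(1+t)\le\sqrt t$, we have
$|U(z)-U(z')|\le C|z-z'|^{1/2}$ on $\C$. By \eqref{growth} and genericity, for
each neighborhood of $\sigma$ there is $c>0$ such that
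\begin{equation}\label{ugrowth}
u(x)\ge c\log(2+|x|)\quad\text{for real $x$ outside this neighborhood.}
\end{equation}

\begin{lemma}\label{lem:sup}
Every polynomial $p$ of degree at most $N$ satisfies
\[
\sup_{z\in\C}|p(z)|^\beta e^{-\beta NU(z)}\le CN^2\int_\R|p|^\beta w\,dx .
\]
\end{lemma}

\begin{proof}
The function $\log|p|-NU$ is subharmonic off $\sigma$ and bounded above near
infinity. So the supremum is attained at some $x_0\in\sigma$. On the disc
$|z-x_0|\le N^{-2}$ we have $N|U(z)-U(x_0)|\le C$, and thus $|p(z)|\le C|p(x_0)|$.
By Cauchy's estimate, $|p(z)|\ge|p(x_0)|/2$ for $|z-x_0|\le cN^{-2}$. This smaller
disc meets $\sigma$ in an interval of length at least $cN^{-2}$, on which
$w=e^{-\beta NU}\ge ce^{-\beta NU(x_0)}$. Integrate over this interval.
\end{proof}

\begin{lemma}\label{lem:char}
The characteristic polynomial $\Pi(z)=\prod_{i=1}^N(z-\lambda_i)$ satisfies
\[
\E\int_\R|\Pi|^\beta w\,dx\le CN^{2\beta+1}.
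\]
\end{lemma}

\begin{proof}
Let $p$ be any monic polynomial of degree $N$. In the Vandermonde determinant of
$N+1$ points, replace the row $(\lambda_j^N)_j$ by $(p(\lambda_j))_j$, which does
not change its value, and expand along this row:
\[
|\Delta(\lambda_1,\dots,\lambda_{N+1})|\le\sum_{j=1}^{N+1}|p(\lambda_j)|\,
\big|\Delta\big((\lambda_i)_{i\ne j}\big)\big| .
\]
Raise this to the power $\beta$, bounding the sum by $N+1$ times its largest
term. Then integrate against $\prod_{j\le N+1}w(\lambda_j)\,d\lambda_j$ and divide
by the corresponding integral for $N$ points. The result is
\begin{equation}\label{fekete}
\E\int|\Pi|^\beta w\,dx\le(N+1)^{\beta+1}\int|p|^\beta w\,dx .
\end{equation}

Divide $[\min\sigma,\max\sigma]$ into consecutive intervals
$J_j=[\gamma_{j-1},\gamma_j]$, $1\le j\le N$, with $\mu(J_j)=1/N$. Take
$p(x)=\prod_{j=1}^N(x-\gamma_j)$. Given $x\in\R$, let $J_k$ be an interval nearest
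to $x$. Then $|x-\gamma_j|\le|x-y|$ for all $y\in J_j$ if $j<k$, and for all
$y\in J_{j+1}$ if $k\le j<N$. Consequently
\[
\sum_{j=1}^{N-1}\log|x-\gamma_j|\le NU(x)-N\int_{J_k}\log|x-y|\,d\mu(y)
\le NU(x)+\log N+2\sup\rho .
\]
Thus $|p|^\beta w\le CN^\beta(1+|x|)^\beta e^{-\beta Nu}$. By \eqref{EL} and
\eqref{ugrowth}, the integral on the right of \eqref{fekete} is at most $CN^\beta$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\Omega\subset\C$ be a fixed open neighborhood of $\sigma$. With probability at
least $1-1/N$, all the $\lambda_i$ lie in $\Omega$, and every bounded holomorphic
function $\varphi$ on $\Omega$ satisfies
\[
\Big|\sum_{i=1}^N\varphi(\lambda_i)-N\int\varphi\,d\mu\Big|
\le C\log N\,\sup_\Omega|\varphi| .
\]
\end{proposition}

\begin{proof}
Let $\sigma'\subset\Omega$ be a finite union of compact intervals that is a
neighborhood of $\sigma$ in $\R$. Given the other particles, $\lambda_i$ has
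density proportional to $|p|^\beta w$, where $p(x)=\prod_{j\ne i}(x-\lambda_j)$. By
Lemma \ref{lem:sup} this density is at most $CN^2e^{-\beta Nu}$. By
\eqref{ugrowth}, all particles lie in $\sigma'$ with probability at least
$1-e^{-cN}$.

Let $h=\log|\Pi|-NU$. Lemmas \ref{lem:sup} and \ref{lem:char} give
$\E\sup_\C e^{\beta h}\le CN^{2\beta+3}$. So, for a large constant $C_0$, we have
$\sup_\C h\le C_0\log N$ with probability at least $1-N^{-2}$.

Suppose that both events occur. Then $C_0\log N-h$ is a nonnegative harmonic
function on the connected set $(\C\cup\{\infty\})\setminus\sigma'$, and its value
at infinity is $C_0\log N$. By Harnack's inequality, $h=O(\log N)$ on each compact
subset of $\C\setminus\sigma'$. The same then holds for its gradient, that is, for
\[
2\partial_zh=\sum_{i=1}^N\frac1{z-\lambda_i}-N\int\frac{d\mu(y)}{z-y}.
\]
Multiply by $\varphi(z)/2\pi i$ and integrate over a fixed contour in $\Omega$
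surrounding $\sigma'$.
\end{proof}

\subsection{Change of variables}
Take $q$ disjoint copies of the complex plane, one for each cut, and write
$x\sim y$ when $x$ and $y$ lie in the same copy. Let $D_t$ be the union of the open
$t$-neighborhoods of $[-2,2]$ in all the copies. Put $\mu_\alpha=\mu(\sigma_\alpha)$,
and let $\nu$ be the measure equal to $\mu_\alpha\mu_{sc}$ on the $\alpha$th copy.
On that copy define $\zeta\colon[-2,2]\to\sigma_\alpha$ by
\begin{equation}\label{zeta}
\int_{a_\alpha}^{\zeta(x)}\rho(y)\,dy=\mu_\alpha\int_{-2}^x\rho_{sc}(y)\,dy .
\end{equation}
Then $\zeta$ carries $\nu$ to $\mu$.

The map $\zeta$ is analytic on $[-2,2]$, and $\zeta'>0$ there. At interior points
this is the implicit function theorem. Near $a_\alpha$, genericity and
\eqref{density} show that $\big(\int_{a_\alpha}^\lambda\rho\big)^{2/3}$ is an
analytic function of $\lambda$ with positive derivative. The same is true for
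$\rho_{sc}$ near $-2$, so we may raise \eqref{zeta} to the power $2/3$ and invert.
The right endpoints are symmetric. Fix $\eta\in(0,1)$ so small that on $D_{4\eta}$
the functions $\zeta$ and $V\circ\zeta$ are holomorphic,
$\operatorname{Re}\zeta'>0$, and $\operatorname{Re}\zeta$ has disjoint ranges on
different copies. Then $(\zeta(x)-\zeta(y))/(x-y)$ has positive real part for
$x\sim y$. In particular $\zeta$ is injective, and only real points have real
images.

Consider the kernel
\[
k_V(x,y)=\log|x-y|-\tfrac12\big(V(x)+V(y)\big)-\cE[V],
\]
and let $k_0$ be the same kernel for the Hermite potential. By \eqref{EL}, the
integral $\int k_V(x,y)\,d\mu(y)$ is constant for $x\in\sigma$. The constant is
zero, by the definition of $\cE[V]$. For real $x,y\in D_{4\eta}$ set
\[
K(x,y)=k_V(\zeta(x),\zeta(y))-\mathbf 1_{x\sim y}\,k_0(x,y).
\]
The logarithmic singularities cancel, and $K$ extends to a symmetric holomorphic
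function on $D_{4\eta}\times D_{4\eta}$. Moreover,
\begin{equation}\label{Knu}
\int K(x,y)\,d\nu(y)=0 .
\end{equation}
Indeed, both terms of $K$ integrate to zero when $x\in[-2,2]$, and the identity
extends to $D_{4\eta}$ by analytic continuation.

Let $x_1,\dots,x_N$ be real points of $D_{2\eta}$, and let $\lambda_i=\zeta(x_i)$.
Denote by $\bar x^\alpha$ the points in the $\alpha$th copy, and by $n_\alpha$ their
number. Sum the definition of $K$ over all pairs $(i,j)$, noting that the
logarithms contribute $\log\zeta'(x_i)$ when $i=j$. This gives
\begin{equation}\label{split}
H_N(\bar\lambda)+N^2\cE[V]=\sum_\alpha\big(H_{n_\alpha}^{Her}(\bar x^\alpha)
+n_\alpha^2\cE_0\big)-\sum_{i,j}K(x_i,x_j)+\sum_i\log\zeta'(x_i).
\end{equation}
Let $\xi=\sum_i\delta_{x_i}-N\nu$. By \eqref{Knu},
$\sum_{i,j}K(x_i,x_j)=\iint K\,d\xi\,d\xi$. Differentiating \eqref{zeta}, we find
$\int\log\zeta'\,d\nu=\sum_\alpha\mu_\alpha\log\mu_\alpha-S$. Put
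\[
\Psi=\frac\beta2\iint K\,d\xi\,d\xi+\Big(1-\frac\beta2\Big)\int\log\zeta'\,d\xi .
\]

We now integrate $e^{-\beta H_N/2}$ in the variables $x_i$, with Jacobian
$\prod_i\zeta'(x_i)$. We use \eqref{split}, and \eqref{defR} both for $V$ and for
the Hermite factors. For any permutation invariant measurable set $\mathcal A$ of
configurations in $D_{2\eta}$, the outcome is the exact identity
\begin{equation}\label{exact}
e^{R_N(\beta)}\,\PP\{\bar\lambda\in\zeta(\mathcal A)\}
=\sum_{n_1+\dots+n_q=N}e^{c_{\bar n}(\beta)}\,
\E_{\bar n}\big[e^\Psi\mathbf 1_{\mathcal A}\big].
\end{equation}
On the right, $\bar x^\alpha$ is the spectrum of the $\alpha$th block of $T$, and
\[
c_{\bar n}(\beta)=\log\frac{N!}{\prod_\alpha n_\alpha!}
+\sum_\alpha\Big(\frac\beta2n_\alpha\log\frac{n_\alpha}N
+\Big(1-\frac\beta2\Big)N\mu_\alpha\log\mu_\alpha+r_{n_\alpha}(\beta)\Big),
\]
with $r_0=0$ and $0\log0=0$.

\subsection{Proof of Proposition \ref{prop:R}}
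For a configuration in $D_{2\eta}$, let
\[
m(z)=\int_{y\sim z}\frac{d\xi(y)}{z-y},\qquad z\in\partial D_{3\eta},
\]
and let $\|m\|$ be its norm in $L^2(\partial D_{3\eta})$. Cauchy's formula gives
$\int\varphi\,d\xi=\frac1{2\pi i}\oint\varphi m\,dz$ for $\varphi$ holomorphic on
$D_{4\eta}$. Hence $\Psi$ is the sum of a bounded linear form and a bounded
quadratic form in $m$. Taking for $\varphi$ the indicator of one copy, we also get
$|n_\alpha-N\mu_\alpha|\le\|m\|$, since each component of the contour has length
less than $4\pi^2$.

Let $A=C_1\log N$, and let $\mathcal G$ be the set of configurations in $D_\eta$
with $\|m\|\le A$. If the constant $C_1$ is large, then
\begin{equation}\label{good}
\PP\{\bar\lambda\in\zeta(\mathcal G)\}\ge1-\frac1N,\qquad
\PP_{\bar n}(\mathcal G)\ge\frac12\quad\text{whenever }
\max_\alpha|n_\alpha-N\mu_\alpha|\le1 .
\end{equation}
The first bound is Proposition \ref{prop:rigid} with $\Omega=\zeta(D_\eta)$,
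applied to the functions $y\mapsto\mathbf 1_{y\sim z}/(z-y)$ composed with
$\zeta^{-1}$. The second is the same proposition for each Hermite block.

Let $\mathcal N$ be the set of those $\bar n$ in \eqref{exact} for which
$\max_\alpha|n_\alpha-N\mu_\alpha|\le A$. Only these occur on $\mathcal G$. For
$\bar n\in\mathcal N$ we have
$n_\alpha\log(n_\alpha/N)=N\mu_\alpha\log\mu_\alpha+O(A)$. So Stirling's formula and
\eqref{hermite} give
\begin{equation}\label{cn}
|c_{\bar n}(\beta)|+|c_{\bar n}'(\beta)|\le CA,\qquad\bar n\in\mathcal N.
\end{equation}

To apply Lemma \ref{lem:beta}, we truncate $\Psi$. Fix a smooth function
$\omega\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
Fix also a smooth function $g\ge0$ equal to $0$ for $|x|\le2+\eta$ and to $3$ for
$|x|\ge2+2\eta$. If the spectrum of $T$ lies in $D_{2\eta}$, put
\[
W=\Lambda\Psi-(1-\Lambda)A^3,\qquad
\Lambda=\omega\big(A^{-2}\|m\|^2+\Tr g(T)\big).
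\]
Otherwise put $W=-A^3$. Then $W$ is constant on the open set $\{\Tr g(T)>2\}$,
which contains all matrices of the second kind. So $W$ is a smooth function of the
entries. We have $\Lambda=1$ on $\mathcal G$, and $\|m\|\le2A$ on the support of
$\Lambda$. Therefore
\begin{equation}\label{sandwich}
e^\Psi\mathbf 1_{\mathcal G}\le e^W\le
e^\Psi\mathbf 1_{\{\text{all }x_i\in D_{2\eta}\}}+e^{-A^3},
\qquad -A^3\le W\le CA^2,\qquad|\partial_\beta W|\le CA^2 .
\end{equation}

Next we bound the derivatives of $W$ in an entry $y$. Let $T_\alpha$ be the block
containing $y$, with eigenvalues $x_i$, and let $M$ be the matrix
$\partial_yT_\alpha$ in an orthonormal eigenbasis of $T_\alpha$. For smooth
$\varphi$, the standard perturbation formulas \cite[Section V.3]{Bh} read
\[
\partial_y\Tr\varphi(T_\alpha)=\sum_i\varphi'(x_i)M_{ii},\qquad
\partial_y^2\Tr\varphi(T_\alpha)=\sum_{i,j}
\frac{\varphi'(x_i)-\varphi'(x_j)}{x_i-x_j}M_{ij}^2 ,
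\]
where the quotient means $\varphi''(x_i)$ if $x_i=x_j$. The matrix $M$ has rank at
most $2$ and norm $1$. So these derivatives are bounded by $2\sup|\varphi'|$ and
$2\sup|\varphi''|$, with suprema over an interval containing the spectrum. Thus
the first two $y$-derivatives of $\Tr g(T)$ and of $m$ are $O(1)$ on the support of
$\Lambda$. It follows that those of $\Lambda$ are $O(1)$, those of $\Psi$ are
$O(A)$ on that support, and those of $W$ are $O(A^3)$ everywhere. Apply Lemma
\ref{lem:beta} with $B=CA^3$, and use the last bound in \eqref{sandwich} for the
dependence of $W$ itself on $\beta$. We obtain
\begin{equation}\label{slow}
\Big|\frac d{d\beta}\log\E_{\bar n}e^W\Big|\le CA^6,\qquad\bar n\in\mathcal N.
\end{equation}

Finally, consider
\[
\widetilde Z(\beta)=\sum_{\bar n\in\mathcal N}e^{c_{\bar n}(\beta)}\,\E_{\bar n}e^W .
\]
By \eqref{cn} and \eqref{slow}, the logarithmic derivative of each term is
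$O(A^6)$. Hence $(\log\widetilde Z)'=O(A^6)$. The sum has at most $N^q$ terms, each
at most $e^{CA^2}$. By \eqref{good} and \eqref{sandwich}, one of them is at least
$e^{-CA^2}$. Hence $\log\widetilde Z=O(A^2)$. Combining \eqref{exact} with
\eqref{good}--\eqref{sandwich}, we have
\[
\Big(1-\frac1N\Big)e^{R_N(\beta)}\le\widetilde Z(\beta)\le e^{R_N(\beta)}+e^{CA-A^3}.
\]
The last term is less than $\widetilde Z(\beta)/N$, so
$R_N=\log\widetilde Z+O(1/N)$. This proves the proposition. \qed

\subsection{The Laplace transform}\label{sec:end}
Fix $\beta>0$, and take $I=[\beta/2,2\beta]$. Fix $t\in\R$ and put
$\tau=t/\sqrt N$. By \eqref{ensemble},
\[
\log\E e^{tY_N}=\log Z_N(\beta+\tau\beta)-(1+\tau)\log Z_N(\beta)+\tau NE_\beta(V).
\]
Substitute \eqref{defR}. Its first two terms are linear in $\beta$ and cancel. By
Proposition \ref{prop:R}, the remainder contributes $O(N^{-1/2}\log^6N)$. Direct
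differentiation shows that
\[
f(\beta)-\beta f'(\beta)=E_\beta(V),\qquad\beta^2f''(\beta)=v_\beta .
\]
Expanding $f(\beta+\tau\beta)$ to second order in $\tau$, we arrive at
\begin{equation}\label{laplace}
\log\E e^{tY_N}=\frac{v_\beta t^2}2+O\big(N^{-1/2}\log^6N\big).
\end{equation}
This holds for every real $t$, and Theorem \ref{thm:CLT} follows.

Theorem \ref{thm:AEP} is a consequence of \eqref{laplace} with $t=\pm1$. Since
$X_N-E_\beta(V)=-Y_N/\sqrt N$, Markov's inequality gives, for every $\delta>0$,
\[
\PP\{|X_N-E_\beta(V)|>\delta\}\le
\big(\E e^{Y_N}+\E e^{-Y_N}\big)e^{-\delta\sqrt N}\le Ce^{-\delta\sqrt N}.
\]
These probabilities are summable, so $X_N\to E_\beta(V)$ almost surely by the
Borel--Cantelli lemma. \qed

\end{document}
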